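# A short proof of the high-SNR capacity theorems for SIMO and MISO phase-noise channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khanzadi, Durisi and Eriksson bounded the constant term in the high-SNR capacity of multi-antenna phase-noise channels. We give short, self-contained proofs of their three theorems. The main step is to reveal to the receiver the phase of the noiseless received signal. What remains is a real Gaussian channel with nonnegative input. The argument also proves Lapidoth's single-antenna theorem, which the original proofs use as an ingredient, and it determines the uplink constant exactly.

## 1. Setting and results

Let $(\theta_k)_{k\in\mathbb Z}$ be a stationary process with values in $(\mathbb R/2\pi\mathbb Z)^M$. Write $\theta_{<k}$ for its past and put $\Theta_k=\operatorname{diag}(e^{j\theta_{1,k}},\dots,e^{j\theta_{M,k}})$. Each coordinate has a finite differential entropy rate
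$$H_m=h(\theta_{m,0}\mid\theta_{m,<0}).$$
The coordinates may be dependent, and we do not assume ergodicity.

For a fixed nonzero gain vector $\mathbf h\in\mathbb C^M$, the two channels are
$$\text{uplink (SIMO): } y_k=\Theta_k\mathbf h\,x_k+w_k,\qquad 
\text{downlink (MISO): } y_k=\mathbf h^{\mathsf T}\Theta_kx_k+w_k .$$
All real and imaginary parts of the noise are independent $N(0,1)$. The input, $\theta$ and $w$ are independent. In the uplink we delete antennas with $h_m=0$, since their phases are never observed.

With $x^n=(x_1,\dots,x_n)$, the capacity is
$$C(\rho)=\lim_{n\to\infty}\frac1n\sup I(x^n;y^n),\qquad \frac1n\sum_{k=1}^n\mathbb E\|x_k\|^2\le2\rho .$$
Let $\chi^-$ and $\chi^+$ be the lower and upper limits of $C(\rho)-\frac12\ln\rho$ as $\rho\to\infty$. When they agree, their value $\chi$ is the *phase-noise number*.

Let $\phi_k$ be i.i.d. uniform angles, independent of $\theta$ and $w$. Put $\psi_k=\theta_k+\phi_k$, where a scalar angle is added to every coordinate.

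**Theorem A (uplink).** We have
$$\chi=\frac12\ln\frac{\|\mathbf h\|^2}{2}+J,\qquad J:=I(\phi_0;\theta_{<0},\psi_0,\psi_1,\dots)\in[0,\infty], \tag{1}$$
and
$$I(\phi_0;\theta_{<0},\psi_0)\le J\le I(\phi_0;\psi_0)+I(\theta_0;\theta_{<0}). \tag{2}$$

For the downlink, define
$$G=\sup_{\|v\|=1}\mathbb E|\mathbf h^{\mathsf T}\Theta_0v|^2,\qquad 
B=\inf_{\|v\|=1}h\big(\angle(\mathbf h^{\mathsf T}\Theta_0v)\mid\theta_{<0}\big),$$
$$H_*=\min_m h\big(\theta_{m,0}\mid\theta_{<0},(\theta_{l,0})_{l\ne m}\big).$$
When $\mathbf h^{\mathsf T}\Theta_kv=0$, we take its angle to be $\theta_{1,k}$. The proofs work equally for any other convention that is a measurable function of $(v,\theta_k)$.

**Theorem B (downlink).** We have
$$\max_m\Big\{\frac12\ln\frac{|h_m|^2}{2}+\ln2\pi-H_m\Big\}\le\chi^-\le\chi^+\le\frac12\ln\frac G2+\ln2\pi-B .$$

**Theorem C (downlink, separate oscillators).** The upper bound of Theorem B also holds with $H_*$ in place of $B$. In particular, if the $M$ phase processes are independent and identically distributed with uniform marginals, then
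$$\chi=\max_m\frac12\ln\frac{|h_m|^2}{2}+\ln2\pi-H_1 .$$

**The prelog.** The lower bounds above are finite. Hence the prelog $\lim C(\rho)/\ln\rho$ is $1/2$ whenever an upper bound for the channel in question is finite. This includes the following two cases.

- For a common oscillator, $J=\ln2\pi-H_1$ and $B=H_1$.
- Suppose the joint entropy rate $H=h(\theta_0\mid\theta_{<0})$ is finite, as it is for independent oscillators. Then the right side of (2) equals $h(\psi_0)-H<\infty$, and $H_*\ge H-(M-1)\ln2\pi$.

In [1] the prelog is stated to be $1/2$ under arbitrary dependence between the antennas. That statement is false without a finiteness condition; Section 7 gives counterexamples. The displayed bounds need no such condition.

### Previous work

Lapidoth [2] proved the case $M=1$. Khanzadi, Durisi and Eriksson [1] stated the multi-antenna results.

- Their Theorem 2 is the pair of bounds obtained by substituting (2) into (1), since $I(\phi_0;V)=\ln2\pi-h(\phi_0\mid V)$.
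- Their Theorem 3 is Theorem B.
- Their Theorem 4 is the second statement of Theorem C.

Yang and Shamai [6] later proved prelog $1/2$ for any number of antennas when the path phases have finite joint entropy rate. They do not determine the constant term.

The proofs in [1] are the only earlier ones I know. They use Lapidoth's theorem, circular symmetry of optimal inputs [5], escape to infinity of optimal inputs [3, 4], and entropy asymptotics for noncentral chi-squared laws. The uplink proof passes through three successively more general channels. A further appendix controls the error in estimating past phases.

### What is new

None of those ingredients is needed here. One elementary lemma gives the converses in Theorems A and B, directly for blocks with memory. For achievability, a fixed-block limit replaces phase estimation. The exact formula (1) supplies the refinement left for future work in [1, Remark 1]. The proof of Theorem C also repairs the derivation of [1, Theorem 4], which uses a false inequality (Section 7).

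Several ideas are borrowed:

- The amplitude–phase split and the half-normal input amplitude are classical [2, 9, 10]. The converses in [7, 8] also separate off a noiseless phase term, but they retain a noncoherent amplitude channel.
- Conditioning on past phases comes from [2, 3].
- Two-piece test densities for nonnegative inputs appear in [12].
- The form of (1) parallels the SIMO fading number of [4].
- In Section 6, singling out the strongest antenna and the estimate of $\mathbb E\ln|\sin|$ follow [6].

## 2. Tools

Put $\gamma=\frac12\ln(2\pi e)$, the entropy of $N(0,1)$. Besides the chain rule, data processing and change of variables, we use three standard facts.

**(F1)** If $U$ and $V$ are independent, then $I(U,V;Y)\ge I(U;Y)+I(V;Y)$.

**(F2)** For variables in Polish spaces, if $V_i\to V$ almost surely, then $\liminf I(U;V_i)\ge I(U;V)$. This is weak lower semicontinuity of relative entropy [11]. With data processing, it shows that the information in an infinite sequence is the limit of the information in its finite segments.

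**(F3)** Gibbs' inequality: $h(X)\le\mathbb Ef(X)+\ln\int e^{-f}$.

Let $J_n=I(\phi^n;\psi^n)$. By (F1) and stationarity, $J_n$ is superadditive in $n$. So is $\sup I(x^n;y^n)$, by concatenating independent input blocks. Fekete's lemma gives
$$C(\rho)=\sup_n\frac1n\sup I(x^n;y^n),\qquad \bar J:=\lim_n\frac{J_n}n=\sup_n\frac{J_n}n. \tag{3}$$

## 3. Revealing the phase

**Lemma 1.** Let $c\in\mathbb C^L$ be a unit vector, and let
$$y_{m,k}=e^{j\alpha_{m,k}}c_mR_k+w_{m,k}\qquad(m\le L,\ k\le n).$$
Assume that $R_k\ge0$, that $\frac1n\sum_k\mathbb ER_k^2\le P$, and that $w^n$ is independent of $(x^n,\alpha^n,R^n)$. Then
$$\frac1nI(x^n;y^n)\le\frac1nI(x^n;\alpha^n)+\frac12\ln\frac P4+\frac2{P^{1/4}}+\frac1{2P}.$$

*Proof.* The rotated noise $\tilde w_{m,k}=e^{-j\alpha_{m,k}}w_{m,k}$ has the same law as $w$ and is independent of $(x^n,\alpha^n,R^n)$. Split it as $\tilde w_k=g_kc+w_k^\perp$, where $g_k=\operatorname{Re}(c^*\tilde w_k)\sim N(0,1)$. With $u_k=R_k+g_k$,
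$$y_{m,k}=e^{j\alpha_{m,k}}\big(c_mu_k+w^\perp_{m,k}\big).$$
The noise $w^\perp$ is independent of $(x^n,\alpha^n,u^n)$. Hence
$$\begin{aligned}
I(x^n;y^n)&\le I(x^n;\alpha^n)+I(x^n;u^n\mid\alpha^n)\\
&\le I(x^n;\alpha^n)+h(u^n)-h(u^n\mid x^n,\alpha^n,R^n)\\
&\le I(x^n;\alpha^n)+\sum_kh(u_k)-n\gamma .
\end{aligned}$$

Apply (F3) with $f(t)=t^2/(2P)+P^{-1/4}\max(-t,0)$. We have $\mathbb Eu_k^2=\mathbb ER_k^2+1$ and $\mathbb E\max(-u_k,0)\le\mathbb E|g_k|\le1$. Therefore
$$\frac1n\sum_kh(u_k)\le\frac{P+1}{2P}+P^{-1/4}+\ln\Big(\sqrt{\pi P/2}+P^{1/4}\Big).$$
The logarithm is at most $\frac12\ln(\pi P/2)+P^{-1/4}$. Subtracting $\gamma$ gives the claim. ∎

## 4. Proof of Theorem A

Put $P=2\rho\|\mathbf h\|^2$, so that $\frac12\ln(P/4)=\frac12\ln\rho+\frac12\ln(\|\mathbf h\|^2/2)$. We show that $C(\rho)-\frac12\ln(P/4)\to\bar J$, and then evaluate $\bar J$.

**Converse.** Apply Lemma 1 with
$$c=\mathbf h/\|\mathbf h\|,\qquad R_k=\|\mathbf h\||x_k|,\qquad \alpha_k=\theta_k+\angle x_k,$$
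where $\angle x_k=0$ if $x_k=0$. Take $\phi^n$ independent of $(x^n,\theta)$. Then
$$I(x^n;\alpha^n)=I(x^n;\alpha^n+\phi^n\mid\phi^n)\le I(x^n,\phi^n;\alpha^n+\phi^n)=J_n .$$
The last equality holds because $\alpha_k+\phi_k=\theta_k+(\angle x_k+\phi_k)$, and the angles in parentheses are i.i.d. uniform and independent of $\theta$. Thus
$$C(\rho)\le\tfrac12\ln(P/4)+\bar J+o(1).$$

**Achievability.** Fix $n$ and send $x_k=\sqrt P\,r_ke^{j\phi_k}/\|\mathbf h\|$. Here the $r_k$ are i.i.d. copies of $|N(0,1)|$, independent of $\phi,\theta,w$. The power constraint holds. By (F1), data processing and stationarity,
$$I(x^n;y^n)\ge nI(r_1;y_1)+I(\phi^n;y^n).$$

For the first term, write $y_1=\sqrt P\,r_1\xi+w_1$, where $\xi$ is a unit vector independent of $w_1$. Let $D=\|y_1\|-\sqrt P\,r_1$. Then $|D|\le\|w_1\|$, and as $P\to\infty$,
$$D\to\operatorname{Re}(\xi^*w_1)\sim N(0,1)\quad\text{almost surely}.$$
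Dominated convergence gives $\mathbb ED^2\to1$. Consequently
$$I(r_1;y_1)=h(\sqrt P\,r_1)-h(D\mid y_1)\ge\frac12\ln\frac{\pi eP}2-\frac12\ln(2\pi e\,\mathbb ED^2)=\frac12\ln\frac P4+o(1).$$

For the second term, $\angle y_{m,k}-\angle h_m\to\psi_{m,k}$ almost surely on the circle. So (F2) gives $\liminf I(\phi^n;y^n)\ge J_n$.

By (3), $\liminf\,[C(\rho)-\frac12\ln(P/4)]\ge J_n/n$. Taking the supremum over $n$ matches the converse.

**Evaluation of $\bar J$.** Given $\phi^{k-1}$, knowing $\psi^{k-1}$ is the same as knowing $\theta^{k-1}$. Also, $\phi^{k-1}$ is independent of $(\theta,\phi_k,\dots,\phi_n)$. Hence
$$J_n=\sum_{k=1}^nI(\phi_k;\psi^n\mid\phi^{k-1})=\sum_{k=1}^nI(\phi_k;\theta^{k-1},\psi_k,\dots,\psi_n).$$
By stationarity each summand is at most $J$. By (F2) it tends to $J$ as $k$ and $n-k$ tend to infinity. Thus $\bar J=J$, which proves (1).

The left inequality in (2) is data processing. For the right one,
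$$J_n=\sum_kI(\phi^n;\psi_k\mid\psi^{k-1})\le\sum_kI(\phi^n,\theta_{<k};\psi_k)=n\big[I(\phi_0;\psi_0)+I(\theta_0;\theta_{<0})\big].\qquad∎$$

For $M=1$, or for a common oscillator, $J_n=n\ln2\pi-h(\theta_{1,1},\dots,\theta_{1,n})$. So $J=\ln2\pi-H_1$, and we have also proved Lapidoth's theorem.

## 5. Proof of Theorem B

For the lower bound, use antenna $m$ alone and apply the case $M=1$ just proved.

For the upper bound, we may assume $B>-\infty$. Write $x_k=\|x_k\|v_k$ with $\|v_k\|=1$, taking a fixed unit vector if $x_k=0$. Apply Lemma 1 with $L=1$, $c=1$ and
$$R_k=|\mathbf h^{\mathsf T}\Theta_kx_k|,\qquad\alpha_k=\angle(\mathbf h^{\mathsf T}\Theta_kv_k).$$
Since $x^n$ is independent of $\theta$, we have $\mathbb ER_k^2\le G\,\mathbb E\|x_k\|^2$. So we may take $P=2\rho G$.

The angles $\alpha^{k-1}$ are functions of $(x^n,\theta_{<k})$. By independence and stationarity,
$$I(x^n;\alpha^n)\le n\ln2\pi-\sum_kh(\alpha_k\mid x^n,\theta_{<k})\le n(\ln2\pi-B).$$
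Lemma 1 now gives the upper bound. ∎

## 6. Proof of Theorem C

We may assume $H_*>-\infty$. The idea is that a second strong antenna spreads the output in two dimensions, which costs an unbounded amount of entropy.

For deterministic $x\in\mathbb C^M$, put
$$y=\mathbf h^{\mathsf T}\Theta_0x+w_0,\qquad \eta(x)=h(y\mid\theta_{<0}),\qquad s(x)=3+\sum_m|h_mx_m|.$$

**Lemma 2.** $\displaystyle\liminf_{s(x)\to\infty}\,[\eta(x)-\ln s(x)]\ge H_*+\gamma$.

*Proof.* We use change of variables in the following form. Let $\sigma$ be a sign determined by $X$, with discrete entropy $\operatorname{Ent}(\sigma)$. Let $f$ be a smooth map, possibly depending on $S$, that is one-to-one for each value of $\sigma$ outside a null set. Conditioning on $\sigma$ gives
$$h(f(X)\mid S)\ge h(X\mid S)+\mathbb E\ln|\det Df(X)|-\operatorname{Ent}(\sigma). \tag{4}$$

Relabel the antennas so that $a=|h_1x_1|$ and $b=|h_2x_2|$ are the largest and second largest amplitudes. Set $b=0$ if $M=1$. Put $\tau_m=\theta_{m,0}+\angle(h_mx_m)$, with $\tau_m=\theta_{m,0}$ if $h_mx_m=0$.

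*One antenna.* Write $w_0=e^{j\tau_1}(g+jg')$. Then $g,g'$ are independent $N(0,1)$ variables, independent of $\theta$. Given $S=(\theta_{<0},(\tau_l)_{l\ge2},g')$, the output is a translate of $e^{j\tau_1}(u+jg')$, where $u=a+g$.

As a function of $(\tau_1,u)$, this has absolute Jacobian $|u|$. It is one-to-one given the sign of $u$: the modulus determines $u$, and then the angle determines $\tau_1$. By (4), as $a\to\infty$,
$$\eta(x)\ge H_*+\gamma+\mathbb E\ln|a+g|-\operatorname{Ent}(\operatorname{sign}(a+g))=H_*+\gamma+\ln a+o(1). \tag{5}$$
Here we used $\mathbb E\ln|1+g/a|\to0$. The region $|a+g|<a/2$ contributes $O(ae^{-a^2/8})$, and dominated convergence handles the rest.

*Two antennas.* Suppose $b>0$. Given $S=(\theta_{<0},(\tau_l)_{l\ge3},w_0)$, the output is a translate of $ae^{j\tau_1}+be^{j\tau_2}$.

As a function of $(\tau_1,\tau_2)$, this has absolute Jacobian $ab|\sin(\tau_1-\tau_2)|$. It is one-to-one given the sign of the sine, because the modulus determines the cosine. The chain rule gives $h(\tau_1,\tau_2\mid S)\ge2H_*$. By (F3),
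$$H_*\le h(\tau_1\mid\tau_2)\le\tfrac12\mathbb E\ln|\sin(\tau_1-\tau_2)|+\ln\int_0^{2\pi}|\sin t|^{-1/2}\,dt,$$
and the integral is finite. So (4) gives a constant $K$, independent of $x$, such that
$$\eta(x)\ge\ln(ab)-K. \tag{6}$$

Any sequence with $s(x)\to\infty$ has $a\to\infty$, because $s\le3+Ma$. It has a subsequence on which $b$ is bounded or tends to infinity. In the first case $s/a\to1$, and (5) gives the claim. In the second case (6) gives $\eta(x)-\ln s(x)\to\infty$. ∎

**The upper bound.** Fix $\varepsilon>0$ and let $F(s)=\ln s-\lambda/s$. For a sufficiently large $\lambda>0$,
$$\eta(x)\ge H_*+\gamma-\varepsilon+F(s(x))\qquad\text{for all }x .$$
Indeed, Lemma 2 gives this for $s(x)$ above some threshold, for every $\lambda>0$. Below the threshold, use $\eta(x)\ge h(w_0)$ and take $\lambda$ large.

The function $F$ is increasing and concave, and $\mathbb E(1+|y|)\le s(x)$. So $F(s(x))\ge\mathbb EF(1+|y|)$. For any admissible random input, it follows that
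$$\begin{aligned}
I(x^n;y^n)&\le\sum_k\big[h(y_k)-h(y_k\mid x^n,\theta_{<k},w^{k-1})\big]=\sum_k\big[h(y_k)-\mathbb E\eta(x_k)\big]\\
&\le\sum_k\big[h(y_k)-\mathbb EF(1+|y_k|)\big]-n(H_*+\gamma-\varepsilon).
\end{aligned}$$

Put $P=2\rho G$, so that $\frac1n\sum_k\mathbb E|y_k|^2\le P+2$. Apply (F3) with $f(y)=|y|^2/(2P)+F(1+|y|)$. Rescaling $t$ by $\sqrt P$ and using dominated convergence,
$$\int_{\mathbb C}e^{-f}=2\pi\int_0^\infty e^{-t^2/(2P)}\,\frac{t\,e^{\lambda/(1+t)}}{1+t}\,dt=(1+o(1))\,2\pi\sqrt{\pi P/2}.$$
Therefore
$$C(\rho)\le\tfrac12\ln(P/4)+\ln2\pi-H_*+\varepsilon+o(1).$$
Letting $\varepsilon\to0$ proves the upper bound.

**Independent, identically distributed oscillators.** In this case $H_*=H_1$. Independence and uniform marginals give
$$\mathbb E|\mathbf h^{\mathsf T}\Theta_0v|^2=\sum_m|h_mv_m|^2,$$
so $G=\max_m|h_m|^2$. The upper bound now equals the lower bound of Theorem B. ∎

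## 7. Complements

Nothing in this section is used in the proofs above.

**The uplink lower bound of [1] is exact for Wiener noise.** For Wiener phases, the differences $(\psi_k-\psi_0)_{k\ge1}$ are jointly independent of $(\phi_0,\theta_{<0},\theta_0)$. So $J=I(\phi_0;\theta_{<0},\psi_0)$.

**It is not exact in general.** Let $\theta_{1,k}$ be i.i.d. uniform, and put
$$\theta_{2,k}=\theta_{1,k}+\theta_{1,k-1}+N_k .$$
Here $(N_k)$ is an independent i.i.d. sequence of nonuniform angles with finite entropy. The uniform angle $\theta_{1,0}$ masks $\phi_0$, so the left side of (2) is $0$. But $\psi_{1,0}-\psi_{2,1}+\psi_{1,1}=\phi_0-N_1$. Hence $J\ge\ln2\pi-h(N_1)>0$.

**The prelog statement needs a finiteness condition.** In both examples below, the phases are i.i.d. in time, all gains equal $1$, and every $H_m$ is finite. Nevertheless $C(\rho)\ge\ln\rho-O(1)$. Subscripts here denote antennas.

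*Uplink.* Take $\theta_1$ uniform and $\theta_2=2\theta_1$. Write $\operatorname{sgn}z=z/|z|$, and estimate $x$ by
$$\hat x=y_1\operatorname{sgn}(y_1)\,\overline{\operatorname{sgn}(y_2)} .$$
Without additive noise, $\hat x=x$. Since $|\operatorname{sgn}(z+w)-\operatorname{sgn}z|\le2|w|/|z|$, in general $|\hat x-x|\le3|w_1|+2|w_2|$. A Gaussian input therefore achieves at least $h(x)-h(x-\hat x)\ge\ln\rho-O(1)$.

*Downlink.* Let $U$ be uniform on $[\frac13,\frac23]$, and take
$$\theta_1=-\theta_2=\arccos U,\qquad\theta_3=-\theta_4=\arccos(1-U).$$
Then $\sum_me^{j\theta_m}=2$. Sending the same symbol from all four antennas gives an ordinary complex Gaussian channel.

**Theorem C needs its own argument.** In [1], Theorem 4 is deduced from Theorem 3 through the inequality $B\ge H_1$. This inequality can fail.

Take two independent stationary Wiener phases with increment variance $\delta$, and let $\mathbf h=(1,1)$ and $v=(1,1)/\sqrt2$. We have
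$$e^{j\theta_1}+e^{j\theta_2}=2\cos\frac{\theta_1-\theta_2}{2}\;e^{j(\theta_1+\theta_2)/2}.$$
In one time step, the angle of this sum changes by the average of the two increments, plus $\pi$ if the cosine changes sign. The probability of a sign change tends to $0$ as $\delta\to0$. Thus
$$B\le\tfrac12\ln(\pi e\delta)+o(1)=H_1-\tfrac12\ln2+o(1).$$
So the two bounds of Theorem B do not meet for small $\delta$. The conclusion of [1, Theorem 4] is nonetheless correct, by Section 6.
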